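\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\IP}{\mathbb P}
\newcommand{\IF}{\mathbb F}
\newcommand{\IK}{\mathbb K}

\title[Lines on K3 quartics in characteristic 3]{The sharp bound for lines on K3 quartic surfaces in characteristic 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quartic surface, K3 surface, line, positive characteristic, rational double point}
\subjclass[2020]{14J28, 14N10, 14N25}

\begin{document}

\begin{abstract}
We prove Veniani's conjecture that, over an algebraically closed field of characteristic \(3\), a K3 quartic surface other than the Fermat quartic contains at most \(58\) lines. The bound is sharp; the previous one was \(67\). The surfaces attaining it are smooth and supersingular: a K3 quartic surface with a singular point contains at most \(57\) lines, and one that is not supersingular contains at most \(52\).
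\end{abstract}

\maketitle

\section{Introduction}

By a \emph{K3 quartic surface} we mean a quartic \(X\subset\IP^3\) with at worst rational double points, over an algebraically closed field \(\IK\). We write \(|{\Fn X}|\) for the number of lines on \(X\), and call \(X\) \emph{supersingular} if its minimal resolution has Picard rank \(22\). This paper is concerned with the case \(\operatorname{char}\IK=3\).

\subsection{Background}
In characteristic other than \(2\) and \(3\), a smooth quartic contains at most \(64\) lines, by work of Segre \cite{Segre} and Rams and Sch\"utt \cite{RS64}. Veniani \cite{V1} extended this bound to all K3 quartic surfaces. Over \(\mathbb C\), Degtyarev, Itenberg and Sert\"oz \cite{DIS} classified the smooth quartics with more than \(52\) lines, and Degtyarev and Rams \cite{DR} proved that a singular K3 quartic surface has at most \(52\).

In characteristic \(3\) the Fermat quartic contains \(112\) lines, the maximum for smooth quartics \cite{RS112}. Degtyarev \cite{Deg} showed that any other smooth quartic has either \(58\) or at most \(52\) lines if it is supersingular, and at most \(60\) if it is not. Allowing rational double points, Veniani \cite{V3} proved that \(|{\Fn X}|\le 67\) unless \(X\) is the Fermat quartic. He lowered the bound to \(58\) when four lines of \(X\) pass through a smooth point, and conjectured that this hypothesis can be dropped.

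\subsection{Principal results}
We prove the conjecture and describe the case of equality.

\begin{theorem}[see \S\ref{subsec:main}]\label{thm:main}
Let \(X\) be a K3 quartic surface in characteristic \(3\) that is not projectively equivalent to the Fermat quartic. Then \(|{\Fn X}|\le 58\). If equality holds, then \(X\) is smooth and supersingular of Artin invariant \(2\), and its lines form one of the three configurations of \cite[Theorem 1.2]{Deg}.
\end{theorem}

All three configurations occur; equations are given in \cite[\S5]{V3}. Most of our work goes into the following statement, whose proof uses no machine computation.

\begin{theorem}[see \S\ref{subsec:main}]\label{thm:singular}
A K3 quartic surface in characteristic \(3\) with a singular point contains at most \(57\) lines.
\end{theorem}

We do not claim that \(57\) is optimal. The largest singular example in \cite{V3} has \(48\) lines, and we leave open whether any of the values \(53,\dots,57\) occurs. If one does, the surface is singular and supersingular, by Degtyarev's theorem and the next result. The latter follows from \cite{DIS,DR} and a lemma of Jang \cite{Jang}, and improves the bound \(60\) of \cite{Deg}.

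\begin{addendum}[see \S\ref{subsec:ordinary}]\label{add:ordinary}
A K3 quartic surface in characteristic \(3\) that is not supersingular contains at most \(52\) lines.
\end{addendum}

\subsection{Contents of the paper}
Like \cite{Segre,RS64,V3}, we study the genus~\(1\) fibration induced by a line and the Hessians of its fibers. Section~\ref{sec:prelim} fixes the notation and introduces a covariant which, in characteristic \(3\), sharpens the classical Hessian argument.

Section~\ref{sec:valency} bounds the valencies of the lines on a singular surface with at least \(58\) lines. Its key step, Proposition~\ref{prop:17}, treats pencils lattice-theoretically in the spirit of \cite{DIS,Deg}. It exploits a linear relation forced by the fact that the intersection form has rank at most \(20\) modulo \(3\).

The theorems are proved in Section~\ref{sec:proof}. As in \cite{V3}, we distinguish surfaces with and without a triangle. For the latter we view the lines as a spherical two-distance set, an idea due to Elkies.

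\section{Preliminaries}\label{sec:prelim}

\subsection{Lines and singular points}
From now on \(X\) is a K3 quartic surface in characteristic \(3\). Let \(Z\) be its minimal resolution, \(H\) the class of a plane section, and \(\mu\) the number of exceptional curves. The strict transform of a line \(\ell\) is denoted by \(L\), and similarly for other letters. For a singular point \(P\), let \(m(P)\) be the number of lines through \(P\). Each of these lines meets exactly one exceptional curve over \(P\), transversally.

All lines through a smooth point lie in the tangent plane. Distinct lines have \(L\cdot L'=1\) if they meet at a smooth point, and \(L\cdot L'=0\) otherwise. The \emph{valency} \(v(\ell)\) is the number of lines \(\ell'\) with \(L\cdot L'=1\). A \emph{triangle} is a set of three lines meeting pairwise at smooth points, which may coincide.

Suppose that a plane \(\Pi\) cuts \(X\) in four distinct lines \(\ell_i\), and that each singular point of \(X\) in \(\Pi\) lies on exactly two of them. Sorting the remaining lines by the point where they meet \(\Pi\) gives
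\begin{equation}\label{eq:plane}
|{\Fn X}|=\sum_{i=1}^4 v(\ell_i)+\sum_{P\in\Pi\cap\operatorname{Sing}X}m(P)-8 .
\end{equation}

We use three standard facts about \(\NS(Z)\).
\begin{itemize}
\item A class of square \(-2\) orthogonal to \(H\) is a combination of exceptional curves.
\item No class \(D\) has \(D^2=0\) and \(D\cdot H\in\{1,2\}\), since lines and conics do not move on \(Z\).
\item Either \(\NS(Z)\) has rank at most \(20\), or it has rank \(22\) and discriminant group \((\mathbb Z/3)^{2\sigma}\) with Artin invariant \(\sigma\ge1\) \cite{Artin}. In both cases the intersection form has rank at most \(20\) modulo \(3\).
\end{itemize}

\subsection{Fibrations}
We follow \cite[\S2]{V3}. The planes through a line \(\ell\) cut out \emph{residual cubics} \(C_t\), \(t\in\IP^1\), and induce a genus \(1\) fibration of \(Z\) with fibers \(F_t\) of class \(F\). The line is called \emph{elliptic} or \emph{quasi-elliptic} accordingly. Its \emph{degree} is \(F\cdot L\). If \(\ell\) contains \(s\) singular points, its degree is at most \(3-s\). It equals \(3\) exactly when \(s=0\), and then \(F=H-L\) and all exceptional curves are fiber components.

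The line has \emph{type} \((p,q)\) if \(p\) residual cubics split into lines and \(q\) split into a line and an irreducible conic. We call these \emph{\(3\)-fibers} and \emph{\(1\)-fibers}.

For an elliptic fibration we have
\begin{equation}\label{eq:euler}
\sum_t\bigl(e(F_t)+\delta(F_t)\bigr)=24,
\end{equation}
where \(e\) is the Euler characteristic and \(\delta\ge0\) the index of wild ramification. For a singular fiber, \(e\) is at least the number of components, and \(e\ge6\) if there is a multiple component. Fibers of type \(\mathrm{II}\) and \(\mathrm{IV}\) have \(\delta\ge1\). The reducible fibers of a quasi-elliptic fibration are of type \(\mathrm{IV}\), \(\mathrm{IV}^*\) or \(\mathrm{II}^*\), and their numbers satisfy \(iv+3\,iv^*+4\,ii^*=10\).

\begin{lemma}[{\cite[\S3 and \S4.3]{V3}}]\label{lem:quoted}
Let \(\ell\subset X\) be a line.
\begin{enumerate}
\item If \(\ell\) has degree \(0\), then \(v(\ell)\le2\). If it has degree \(1\), then \(v(\ell)\le11\). If it contains two singular points, then \(v(\ell)\le10\), and \(v(\ell)\le9\) if moreover \(\ell\) is elliptic.
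\item Suppose that \(\ell\) is elliptic of degree \(3\), that \(L\to\IP^1\) is separable with four simple ramification points, and that the Hessian of every \(C_t\) vanishes at the points of \(C_t\cap\ell\). Then \(v(\ell)\le12\).
\item If \(X\) contains no triangle, then \(v(\ell)\le12\).
\end{enumerate}
\end{lemma}

\subsection{Inflectional lines}
For a ternary cubic form \(g(x,y,z)\), let \(A(g)\) be its Hasse invariant, that is, the coefficient of \((xyz)^2\) in \(g^2\). Both \(A(g)\) and the Hessian transform with the square of the determinant, so
\[
\Lambda(g)=\Hess(g)+A(g)\,g
\]
is a covariant of \(g\).

\begin{lemma}\label{lem:Lambda}
The form \(\Lambda(g)\) is the cube of a linear form, and it vanishes at the singular points of \(g\). Moreover:
\begin{enumerate}
\item if \(g\) is a product of linear forms, then \(\Lambda(g)=0\);
\item if \(g\) is the union of a line and an irreducible conic, then \(\Lambda(g)\) is nonzero and vanishes on the line;
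\item if \(\Lambda(g)=0\), then \(g\) is singular, and if also \(A(g)\ne0\), then \(g\) consists of three non-concurrent lines.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(g=xyz+l^3\) with \(l\) linear, we have \(\Hess(g)=-xyz\), \(A(g)=1\) and \(\Lambda(g)=l^3\). The infinitesimal action of \(\mathrm{GL}_3\) on \(xyz\) produces all monomials that are not cubes. Hence a general cubic is equivalent to one of this shape, and \(\Lambda(g)\) is always a cube. It vanishes at singular points because the Hessian does.

Part (1) follows by continuity from \(g=xyz\). For (2), both \(xyz+x^3\) and \(x^2z+xy^2\) have \(\Lambda=x^3\). For (3), a smooth cubic has finitely many flexes, so it is not contained in its Hessian. If \(g\) is singular at \((0,0,1)\), then \(A(g)\) is the discriminant of the quadratic part at that point. If this is nonzero, \(g\) can be written as \(xyz+l(x,y)^3\), and \(\Lambda(g)=0\) forces \(l=0\).
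\end{proof}

Choose coordinates \(x_0,x_1,y_0,y_1\) with \(\ell=\{x_0=x_1=0\}\). Substituting \((x_0,x_1)=z(t_0,t_1)\) in the equation of \(X\) and dividing by \(z\), we obtain the equation of \(C_t\):
\begin{multline*}
g_t=a_0y_0^3+a_1y_0^2y_1+a_2y_0y_1^2+a_3y_1^3\\
+z(b_0y_0^2+b_1y_0y_1+b_2y_1^2)+z^2(c_0y_0+c_1y_1)+dz^3 .
\end{multline*}
Here \(a_i,b_i,c_i,d\) are forms in \((t_0,t_1)\) of degrees \(1,2,3,4\). Evaluating at the coordinate points gives \(\Lambda(g_t)=\Lambda_0y_0^3+\Lambda_1y_1^3+\Lambda_2z^3\), where
\begin{equation}\label{eq:Lambda}
\begin{aligned}
A&=b_1^2-a_1c_1-a_2c_0-b_0b_2,\\
\Lambda_0&=a_1^2c_0-a_1b_0b_1+a_2b_0^2+a_0A,\\
\Lambda_1&=a_2^2c_1-a_2b_1b_2+a_1b_2^2+a_3A,\\
\Lambda_2&=c_0^2b_2-c_0c_1b_1+c_1^2b_0+dA .
\end{aligned}
\end{equation}
The forms \(\Lambda_0,\Lambda_1\) have degree \(5\). We call a line of positive degree \emph{inflectional} if \(\Lambda_0=\Lambda_1=0\). Such a line is of the second kind in the sense of \cite{Segre,V3}.

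\begin{lemma}\label{lem:type}
Let \(\ell\) have positive degree and type \((p,q)\). If \(\ell\) is inflectional, then \(q=0\). Otherwise \(p\le5\), and if \(p=5\), the lines of all \(1\)-fibers meet \(\ell\) at the same point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Lambda}, every \(3\)-fiber is a common root of \(\Lambda_0\) and \(\Lambda_1\). A \(1\)-fiber is not, and its line meets \(\ell\) at the zero of \(\Lambda_0y_0^3+\Lambda_1y_1^3\). If there are five common roots, the ratio \(\Lambda_0:\Lambda_1\) is constant.
\end{proof}

\section{Bounds on the valency}\label{sec:valency}

\subsection{Lines through a singular point}

\begin{proposition}\label{prop:seven}
If \(m(P)\ge7\) for some singular point \(P\), then \(|{\Fn X}|\le56\).
\end{proposition}

\begin{proof}
Put \(P\) at \(x_0=x_1=y=0\) and write \(X\) as \(w^2\varphi_2+w\varphi_3+\varphi_4=0\), with forms \(\varphi_i(x_0,x_1,y)\) of degree \(i\). The lines through \(P\) correspond to the finitely many common zeros of the \(\varphi_i\) in \(\IP^2\).

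If \(\varphi_2,\varphi_3\) are coprime, there are at most six zeros. If \(\varphi_2=ll'\) with \(l\mid\varphi_3\) but \(\varphi_2\nmid\varphi_3\), there are at most four on \(l=0\) and at most two others. Hence \(\varphi_2\mid\varphi_3\), and after completing the square we may assume \(\varphi_3=0\). The scheme \(\Sigma=\{\varphi_2=\varphi_4=0\}\) has length \(8\) and \(m(P)\) points, and the conic \(\varphi_2\) is reduced.

A line not through \(P\) projects onto a line \(n\subset\IP^2\) on which \(\varphi_4=-\varphi_2l^2\) for some linear form \(l\). As \(\Sigma\) is finite, \(n\) is not contained in the conic. So at most two lines of \(X\) lie over \(n\), and \(n\) meets the conic in a subscheme of \(\Sigma\) of length \(2\), which determines \(n\). If \(m(P)=7\), there are \(22\) such subschemes and \(|{\Fn X}|\le7+44\). If \(m(P)=8\) and the conic is reducible, there are \(16\) possible lines \(n\) and \(|{\Fn X}|\le8+32\).

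Suppose now that \(\Sigma\) consists of eight points on a smooth conic. We claim that at most four of the lines \(\ell_R\), \(R\in\Sigma\), are inflectional. Let \(\ell_R\) be one of them. Choose coordinates with \(R=(0,0,1)\) and
\[
\varphi_2=x_0y-x_1^2,\qquad \varphi_4=y^3f_1+y^2f_2+yf_3+f_4,
\]
where \(f_i=f_i(x_0,x_1)\). As \(\Sigma\) is reduced, the coefficient \(b\) of \(x_1\) in \(f_1\) is nonzero. With \((y_0,y_1)=(y,w)\), the equation \(\Lambda_0=0\) reads \(x_0f_2^2+f_1(x_1^2f_2-x_0f_3)=0\). Therefore, for some constant \(\kappa\),
\[
f_2=\kappa x_0f_1,\qquad f_3=\kappa(\kappa x_0^2+x_1^2)f_1,\qquad
\partial\varphi_4/\partial y=-\kappa f_1(\varphi_2-\kappa x_0^2).
\]
If \(\ell_{R'}\) is also inflectional, we may take \(R'=(1,0,0)\), and we get constants \(b'\neq0\) and \(\kappa'\) in the same way. The coefficients of \(x_0x_1y^2\) and \(x_0^2x_1y\) in \(\varphi_4\) give \(\kappa b=\kappa'^2b'\) and \(\kappa^2b=\kappa'b'\). Thus \(\kappa=\kappa'=0\) or \(\kappa\kappa'=1\).

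In the first case, the polar of \(\varphi_4\) with respect to each of the points in question is zero. There are then at most two of them, since three would give \(\varphi_4=0\) by Euler's formula.

In the second case, the polar with respect to \(R\) contains a unique irreducible conic \(\varphi_2-\tau_R^2\), where \(\tau_R=\pm\sqrt\kappa\,x_0\) defines the tangent at \(R\). Consider the bilinear form dual to \(\varphi_2\), scaled so that \(\langle x_0,y\rangle=1\). The \(\tau_R\) are isotropic, and their pairwise products are \(\pm1\). Any three of them form a basis with Gram matrix over \(\IF_3\), and the others have coordinates in \(\IF_3\) in this basis. A smooth conic has four points over \(\IF_3\), so the claim follows.

If \(\ell_R\) is not inflectional, Lemma~\ref{lem:type} shows that at most five of the seven chords through \(R\) are images of lines. So at least four of the \(28\) chords are not, and \(|{\Fn X}|\le8+2\cdot24\).
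\end{proof}

\subsection{Quasi-elliptic lines of degree 3}

\begin{proposition}\label{prop:qe}
If \(X\) is singular and contains a quasi-elliptic line \(\ell\) of degree \(3\), then \(|{\Fn X}|\le57\).
\end{proposition}

\begin{proof}
There are at most ten reducible fibers, and one of them contains an exceptional curve, so \(v(\ell)\le29\). The lines skew to \(\ell\) are sections \(S\) with \(S\cdot L=0\), and we may assume that there is one. The sections form a finite group \(G\), isomorphic to the quotient of \(\NS(Z)\) by the span of one section and the fiber components \cite{Ito}. Comparing determinants gives \(|G|^2\,3^{2\sigma}=3^{iv+iv^*}\). If \(|G|\le27\), then \(|{\Fn X}|\le1+29+27\).

Otherwise \(|G|=81\) and there are ten fibers of type \(\mathrm{IV}\). Every class \(D\) with \(D\cdot F=0\) then satisfies
\begin{equation}\label{eq:vertical}
D^2=-\tfrac13\sum_C(D\cdot C)^2,
\end{equation}
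where \(C\) runs over their \(30\) components. Applied to \(D=S-S'\), this shows that distinct sections meet different components in at least six fibers. Thus \(G\) is a ternary code of length \(10\), dimension \(4\) and distance at least \(6\). It surjects onto any three coordinates. Indeed, otherwise it would have a subcode of dimension \(2\) supported on seven coordinates, whose nonzero words have average weight at most \(21/4\).

Put \(\varepsilon_C=L\cdot C-1\) and \(\nu=\sum\varepsilon_C^2\). In each fiber the \(\varepsilon_C\) are \((0,0,0)\), \((1,0,-1)\) or \((2,-1,-1)\), so \(v(\ell)\le30-\nu/2\). Also \(\nu>0\), because \(X\) is singular. Taking \(D=L-3S\) in \eqref{eq:vertical} gives
\[
\xi(S):=S\cdot L=\frac{\nu}{18}-\frac13\sum_{C\cdot S=1}\varepsilon_C .
\]
Choose \(S\in G\) uniformly at random. Any three of the ten summands are independent. Hence \(\xi\) has mean \(M=\nu/18\), variance \(2M/3\), and third central moment \(-\frac1{81}\sum\varepsilon_C^3\le0\). Since \(\xi\) is a non-negative integer,
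\[
0\le\mathbb E\bigl[\xi(\xi-1)(\xi-2)\bigr]\le M^3-M^2 .
\]
So \(M\ge1\), whence \(v(\ell)\le21\). By the Cauchy--Schwarz inequality, the probability that \(\xi=0\) is at most \((2M/3)/(M^2+2M/3)\le2/5\). Therefore \(|{\Fn X}|\le1+21+32\).
\end{proof}

\subsection{Lines of degree 2 and multiple lines}
From here to the end of \S\ref{subsec:trianglefree} we assume, aiming at a contradiction, that
\begin{equation}\label{eq:assume}\tag{$*$}
X\text{ is singular and }|{\Fn X}|\ge58 .
\end{equation}
By Propositions~\ref{prop:seven} and~\ref{prop:qe}, we have \(m(P)\le6\) for every singular point \(P\), and every line of degree \(3\) is elliptic.

\begin{lemma}\label{lem:deg2}
A line \(\ell\) through a singular point has \(v(\ell)\le13\). If equality holds, then \(\ell\) has degree \(2\) and at most four \(3\)-fibers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quoted}(1) we may assume that \(\ell\) has degree \(2\). Let \(P\) be its singular point. The cubic \(C_t\) meets \(\ell\) in \(P\) and two moving points, which trace an irreducible curve \(\Gamma\subset\IP^1\times\ell\) of bidegree \((1,2)\). Each \(3\)-fiber contains a line through \(P\), so \(p\le5\), and it contributes at most \(2\) to \(v(\ell)\). If \(\ell\) is inflectional, then \(v(\ell)\le10\) by Lemma~\ref{lem:type}. If it is not and \(p=5\), the same lemma gives \(v(\ell)\le11\).

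In the remaining case, divide \(\Lambda_0y_0^3+\Lambda_1y_1^3\) by the \(p\) linear forms in \(t\) that define the \(3\)-fibers. The resulting curve \(\Gamma'\) has bidegree \((5-p,3)\). It does not contain \(\Gamma\), since it has only one point over a general \(t\). Each \(1\)-fiber contributing to \(v(\ell)\) gives a point of \(\Gamma\cap\Gamma'\). Hence \(v(\ell)\le2p+2(5-p)+3=13\).
\end{proof}

\begin{lemma}\label{lem:multiple}
All residual cubics of a line of degree \(3\) are reduced.
\end{lemma}

\begin{proof}
Suppose that a plane \(\Pi\) contains a line of degree \(3\) and a multiple line \(n\). The singular points of \(X\) in \(\Pi\) lie on \(n\), so there are at most three. A line outside \(\Pi\) can meet \(n\) only at one of them, which allows at most \(15\) such lines.

Each of the at most two other lines in \(\Pi\) is met at smooth points by at most \(18\) lines outside \(\Pi\). For a line of degree \(3\) this follows from \eqref{eq:euler}, as \(\Pi\) gives a fiber with \(e\ge6\). For lower degree it follows from Lemma~\ref{lem:deg2}. So \(|{\Fn X}|\le3+15+36\), contradicting \eqref{eq:assume}.
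\end{proof}

Consequently, a line of degree \(3\) and type \((p,q)\) has valency \(3p+q\), and \eqref{eq:euler} gives
\begin{equation}\label{eq:components}
3p+2q+\mu\le24 .
\end{equation}
If the three lines of a \(3\)-fiber meet pairwise at singular points, then this fiber has \(e\ge6\). Indeed, it is either a cycle with at least six components or a tree with at least four.

\subsection{Inflectional lines of degree 3}

\begin{proposition}\label{prop:inflectional}
An inflectional line \(\ell\) of degree \(3\) has \(v(\ell)\le15\).
\end{proposition}

\begin{proof}
We have \(v(\ell)=3p\); suppose that \(p\ge6\). If \(L\to\IP^1\) were inseparable, all \(3\)-fibers would be of type \(\mathrm{IV}\), and \eqref{eq:euler} would give \(p\le4\). So this map is separable, and by Lemma~\ref{lem:quoted}(2) it has a point of ramification index \(3\).

\smallskip\noindent\emph{Step 1: normal forms.}
We can choose coordinates in which \((a_0,a_1,a_2,a_3)\) is
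\[
\text{(I)}\quad(t_0,t_0,0,t_1)\qquad\text{or}\qquad\text{(II)}\quad(t_0,0,t_0,t_1).
\]
In case (II), the substitution \(y_0\mapsto y_0+\kappa y_1\) replaces \(t_1\) by \(t_1+(\kappa^3+\kappa)t_0\). Hence any given fiber other than \(t_0=0\) may be placed at \(t_1=0\). By adding linear forms in \(x_0,x_1\) to \(y_0,y_1\), we make \(b_0,b_1\) in case (I), and \(b_1,b_2\) in case (II), constant multiples of \(t_1^2\). We now solve \(\Lambda_0=\Lambda_1=0\), writing \(\lambda\) for a linear form and \(\beta\) for a constant.

In case (I), \(\Lambda_1=0\) gives \(b_2=t_1\lambda\) and \(A=-t_0t_1\lambda^2\), while \(\Lambda_0=0\) gives \(t_0c_0=b_0b_1-A\). Modulo \(t_0\) we get \(b_0b_1\equiv0\) and \(b_1^2\equiv b_0b_2\), so \(b_1=0\). Thus
\[
(b_0,b_1,b_2)=(\beta t_1^2,0,t_1\lambda),\qquad c_0=t_1\lambda^2,\qquad c_1=t_1\lambda^2-\beta t_1^3\lambda/t_0,
\]
where \(\beta=0\) or \(t_0\mid\lambda\).

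In case (II), \(\Lambda_0=0\) gives \(A=-b_0^2\), and then \(\Lambda_1=0\) gives \(t_0\mid b_0\). The formula for \(A\) modulo \(t_0\) gives \(b_1=0\). Thus \(A=-t_0^2\lambda^2\) and
\[
(b_0,b_1,b_2)=(t_0\lambda,0,\beta t_1^2),\qquad c_0=t_0\lambda^2-\beta t_1^2\lambda,\qquad c_1=t_1\lambda^2 .
\]
In both cases \(\Lambda_2\ne0\), because the general residual cubic is smooth. In particular \(\lambda\ne0\).

Let \(t'\) be the point \(t_1=0\) in case (I), and \(t_0=0\) in case (II). The cubic \(C_{t'}\) is reduced and has a singular point on \(\ell\) that is not a node. So it has no other singular point, and \(F_{t'}\) is of type \(\mathrm{II}\) or \(\mathrm{IV}\). Its value of \(e+\delta\) exceeds its number of lines by at least \(2\).

Let \(P\) be a singular point of \(X\), lying on \(C_{t''}\). Then \(t''\ne t'\). As \(P\) is a singular point of \(C_{t''}\) away from \(\ell\), Lemma~\ref{lem:Lambda} gives \(\Lambda(g_{t''})=0\).

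\smallskip\noindent\emph{Step 2: the case \(A(t'')\ne0\).}
Now \(C_{t''}\) consists of three lines with distinct vertices \(P_1=P,P_2,P_3\). Take a local parameter \(t\) at \(t''\) and linear coordinates \(u_i\) such that \(g_t=u_1u_2u_3+tg'+O(t^2)\). By \eqref{eq:Lambda}, the value of \(\Lambda(g_t)\) at \(P_i\) is \(t\,g'(P_i)+O(t^2)\). Since \(\Lambda(g_t)\) is a multiple of \(z^3\), we get \(g'(P_i)=\kappa z(P_i)^3\) with \(\kappa\) independent of \(i\).

A vertex away from \(\ell\) is singular on \(X\) exactly when \(g'\) vanishes there. A vertex on \(\ell\) has \(g'\ne0\), since the \(C_t\) have no base point on \(\ell\). Hence \(\kappa=0\), and all three vertices lie away from \(\ell\) and are singular on \(X\).

So \(e(F_{t''})\ge6\), and \eqref{eq:euler} gives \(3p+5\le24\), that is, \(v(\ell)=18\). Each line of \(C_{t''}\) contains two singular points. It is elliptic, since this plane gives a fiber of type \(\mathrm I_n\) in its fibration. By \eqref{eq:plane} and Lemma~\ref{lem:quoted}(1),
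\[
|{\Fn X}|\le18+3\cdot9+3\cdot6-8=55,
\]
a contradiction.

\smallskip\noindent\emph{Step 3: the case \(A(t'')=0\).}
Consider case (I). If \(\beta\ne0\), then \(A\) vanishes only at \(t'\) and at \(t_0=0\), where the cubic is smooth; this is impossible. If \(\beta=0\), then \(\Lambda_2=t_1\lambda^2(t_1^2\lambda^3-t_0d)\). At a root of \(t_1\lambda\) the cubic is \(t_0(y_0^3+y_0^2y_1)+t_1y_1^3+dz^3\), which is irreducible unless \(t_0d=0\). So every \(3\)-fiber is a root of the quintic \(t_1^2\lambda^3-t_0d\), contradicting \(p\ge6\).

We are therefore in case (II), with \(\lambda(t'')=0\). Placing \(t''\) at \(t_1=0\) and rescaling \(x_0,x_1\), we may assume \(\lambda=t_1\). Then \(X\) is given by
\begin{multline*}
x_0(y_0^3+y_0y_1^2)+x_1y_1^3+x_0x_1y_0^2+\beta x_1^2y_1^2\\
+(x_0x_1^2-\beta x_1^3)y_0+x_1^3y_1+\sum_{i=0}^4d_ix_0^{4-i}x_1^i=0 .
\end{multline*}
The singular point is \(P=(1,0,\eta,0)\), with \(d_0=-\eta^3\) and \(d_1=-\eta^2\). If \(\eta\ne0\), the cubic \(C_{t''}\) is irreducible and \(e(F_{t''})\ge2\). If \(\eta=0\), it consists of three lines through \(P\) and \(e(F_{t''})\ge6\). Either way \eqref{eq:euler} gives \(3p+4\le24\), so \(v(\ell)=18\).

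We count the lines skew to \(\ell\). Write such a line as \(y_0=ax_0+bx_1\), \(y_1=cx_0+sx_1\), and put
\[
U=-cs-a,\quad V=s^3+s,\quad W=s^2-b,\quad K=c^3+d_1 .
\]
The coefficients of \(x_0^4\), \(x_0^3x_1\), \(x_0^2x_1^2\) and \(x_1^4\) give
\begin{equation}\label{eq:sections}
\begin{aligned}
c^3V+U^3+c^2U&=d_0, & U^2-c^2W&=-K,\\
cV+U(W+1)-\beta c^2&=d_2, & V+\beta W&=-d_4 .
\end{aligned}
\end{equation}
Each solution \((c,U,V,W)\) accounts for at most three lines.

The lines with \(c=0\) pass through \(P\), and there are at most three of them. For \(\eta\ne0\) this holds because \(U=-\eta\), and then \(W\) and \(V\) are determined. For \(\eta=0\) it holds because \(m(P)\le6\).

For \(c\ne0\), the pair \((c,U)\) determines \(W\) and \(V\). It satisfies
\begin{gather*}
KU=B:=\beta c^4+d_2c^2-d_0,\\
(U-\beta c)(U^2+K)+c^2(U-\beta c^2-d_4c-d_2)=0 .
\end{gather*}
The first equation is obtained from the first one in \eqref{eq:sections} by subtracting \(U\) times the second and \(c^2\) times the third. The other comes from the last three. Their resultant with respect to \(U\) is, up to sign,
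\[
R(c)=(d_2c^2-\beta d_1c-d_0)(B^2+K^3)+c^2K^2\bigl(B-K(\beta c^2+d_4c+d_2)\bigr).
\]
It has degree at most \(13\), and it is divisible by \(c^2\) because \(d_0^2+d_1^3=0\).

Suppose that \(R=0\). The coefficient of \(c^{13}\) gives \(\beta=0\), and then \(K^2\) divides \(B^3\). Writing \(K=(c+\kappa)^3\), we get \(d_2c^2-d_0=d_2(c+\kappa)^2\). This forces \(d_0=0\), hence \(\eta=0\), and the coefficient of \(c^6\) in \(R\) gives \(d_2=0\). But then \(P\) is a triple point of \(X\).

So \(R\ne0\). As one of the two equations is monic in \(U\), there are at most \(11\) pairs \((c,U)\) with \(c\ne0\). Hence \(|{\Fn X}|\le1+18+3+33=55\), a contradiction.
\end{proof}

\begin{corollary}\label{cor:17}
A line \(\ell\) of degree \(3\) has \(v(\ell)\le17\). If \(v(\ell)=17\), then \(\ell\) has type \((4,5)\) and \(\mu\le2\). If \(v(\ell)=16\), then \(\ell\) has at least three \(3\)-fibers.
\end{corollary}

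\begin{proof}
We may assume that \(\ell\) is not inflectional. By Lemma~\ref{lem:type}, \(p\le5\), and \(q\le1\) if \(p=5\). Now apply \eqref{eq:components} with \(\mu\ge1\).
\end{proof}

\subsection{Lines of valency 17}
We first prove a combinatorial lemma. Regard the elements of \(\IF_3^3\) as words of length three. Two words are \emph{adjacent} if they differ in exactly one position, and \emph{opposite} if they differ in all three.

\begin{lemma}\label{lem:words}
Let \(\omega\colon\IF_3^3\to\{0,1,3\}\) be a function, and call \(x\) \emph{full} if \(\omega(x)=3\). Assume the following.
\begin{enumerate}
\item[(R1)] If \(x\) is full and \(y\) is opposite to \(x\), then \(\omega(y)=\omega(-x-y)\).
\item[(R2)] If \(x,x',x''\) are full, and \(x',x''\) are adjacent to \(x\) in different positions, then \(x'+x''-x\) is full.
\item[(R3)] The sum of \(\omega\) over each plane \(x_1\pm x_2\pm x_3=\mathrm{const}\) is at most \(15\).
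\end{enumerate}
Then the sum \(\Omega\) of all values of \(\omega\) is not one of \(40,41,42,43\).
\end{lemma}

\begin{proof}
The hypotheses are invariant under permutations of the positions and of the letters in each position. Suppose that \(40\le\Omega\le43\). Then at least seven words are full.

\smallskip\noindent\emph{Case 1: no two full words are opposite.}
Some three full words have the same first letter. If no two full words were adjacent, we could take these three to be \(000,011,022\). But every other word is adjacent or opposite to one of them. So we may assume that \(000\) and \(100\) are full. Every full word then has \(x_2=0\) or \(x_3=0\).

Suppose that there are full words with \(x_2\ne0\) and full words with \(x_3\ne0\). All of these have the same first letter \(a\). The full words are therefore \(a00\) and its six neighbours, and (R2) produces an eighth, a contradiction.

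So we may assume that all full words have \(x_3=0\). In this \(3\times3\) array some row is full and every row contains a full word, so by (R2) all nine words are full. Rule (R1) links each of the other \(18\) words to the four opposite words with \(x_3\ne0\), and the resulting graph is connected. Hence \(\Omega\in\{27,45,81\}\), a contradiction.

\smallskip\noindent\emph{Case 2: two full words are opposite.}
By (R1) we may assume that \(000,111,222\) are full. The \(18\) words outside the plane \(x_1+x_2+x_3=0\) are those involving exactly two letters. By (R3) their values add up to at least \(25\), so at least four of them are full. Rule (R1) pairs each such word with the one obtained by interchanging its two letters. A pair is determined by the missing letter and by the position of the letter that occurs once. At least two pairs are full, and up to symmetry there are three possibilities.

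(a) \emph{The pairs are \(\{112,221\}\) and \(\{121,212\}\).} By (R2) and (R1), the words \(122\) and \(211\) are full, which makes nine full words. By (R1), \(\omega\) is constant on \(\{100,200,011,012,021,022\}\) and on the two sets obtained from it by permuting positions. So \(\Omega\equiv27\pmod6\), a contradiction.

(b) \emph{The pairs are \(\{112,221\}\) and \(\{002,220\}\).} By (R1), all nine words with \(x_1=x_2\) are full. Again by (R1), \(\omega\) is constant on the six words with \(\{x_1,x_2\}=\{a,b\}\), for each \(a\ne b\). So \(\Omega\equiv27\pmod6\), a contradiction.

(c) \emph{The pairs are \(\{112,221\}\) and \(\{020,202\}\).} By (R1), the word \(201\) is full, and \(\omega\) takes constant values \(k_1,k_2,k_3,k_4\) on the four sets
\begin{gather*}
\{001,002,021,022,110,200,220\},\qquad\{010,101,102,121,122,211,212\},\\
\{011,012,100,120\},\qquad\{210\}.
\end{gather*}
Thus \(\Omega=24+7(k_1+k_2)+4k_3+k_4\). Applying (R3) to \(x_1+x_2+x_3=0\) gives \(k_1+k_2+2k_3+k_4\le3\). So \(\Omega=45\) if \(k_1+k_2=3\), and \(\Omega\le39\) otherwise.
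\end{proof}

\begin{proposition}\label{prop:17}
A line \(\ell\) of valency \(17\) lies in a plane that contains both a triangle and a singular point of \(X\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deg2} and Corollary~\ref{cor:17}, the line has degree \(3\) and type \((4,5)\), and \(\mu\le2\). By \eqref{eq:euler}, no \(3\)-fiber has \(e\ge6\). So in each \(3\)-fiber two lines meet at a smooth point and form a triangle with \(\ell\). Suppose that none of these four planes contains a singular point.

Let \(M_{i,a}\), for \(1\le i\le4\) and \(a\in\IF_3\), be the lines of the \(3\)-fibers, and let \(K_1,\dots,K_5\) be the lines of the \(1\)-fibers. A line skew to \(\ell\) meets exactly one line \(M_{i,\gamma_i}\) for each \(i\). We call \(\gamma\in\IF_3^4\) its \emph{label}. There are at least \(40\) lines skew to \(\ell\).

\smallskip\noindent\emph{Step 1: the labels satisfy a linear relation.}
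Let \(\mathcal W\) be the quotient of \(\NS(Z)\otimes\IF_3\) by the kernel of the intersection form, so that \(\dim\mathcal W\le20\). Let \(E\) be an exceptional curve. We claim that the eleven classes \(M_{i,0}\), \(K_j\), \(L\), \(E\) have nondegenerate Gram matrix modulo \(3\).

The first nine are pairwise orthogonal, of square \(1\). The class \(L'=L-\sum M_{i,0}-\sum K_j\) is orthogonal to them, and \(L'^2=-11=1\). The curve \(E\) meets at most one \(K_j\). If it meets none, it is orthogonal to the other ten classes and has square \(1\). If it meets \(K_1\), then \(E-K_1\) is isotropic, orthogonal to the first nine, and has product \(-1\) with \(L'\). This proves the claim.

The orthogonal complement of these classes in \(\mathcal W\) is therefore nondegenerate of dimension at most \(9\). It contains the five classes \(F\) and \(M_{i,1}-M_{i,2}\), which span a totally isotropic subspace. So these five classes are linearly dependent in \(\mathcal W\). Intersecting with a line skew to \(\ell\), we find a nontrivial relation \(r_0+\sum r_i\gamma_i=0\) satisfied by all labels.

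Three pairwise skew lines lie on a smooth quadric. Their common transversals on \(X\) are thus pairwise skew, and there are at most four. Taking three lines \(M_{i,a}\) from different fibers, we see that at most three lines skew to \(\ell\) share three given coordinates of their label. If one of \(r_1,\dots,r_4\) vanished, there would be at most \(27\) lines skew to \(\ell\). So none vanishes, and after relabelling, the relation becomes \(\sum\gamma_i=0\).

Write the solutions as
\[
\gamma=x_1(1,1,-1,-1)+x_2(1,-1,1,-1)+x_3(1,-1,-1,1),
\]
and identify \(\gamma\) with the word \(x\). Two distinct labels differ in four coordinates if the words are adjacent, in three if they are opposite, and in two otherwise. The planes in (R3) are the planes \(\gamma_i=\mathrm{const}\).

\smallskip\noindent\emph{Step 2: virtual lines.}
A \emph{virtual line} is a class \(S\) with \(S^2=-2\), \(S\cdot H=1\) and \(S\cdot L=0\). By Riemann--Roch, it is the sum of an \emph{underlying line}, skew to \(\ell\), and an effective exceptional divisor. So it has a label.

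Virtual lines with different labels have \(S\cdot S'\in\{0,1\}\). Indeed, the Hodge index theorem gives \(-1\le S\cdot S'\le2\). The value \(2\) would make \(S+S'\) isotropic of degree \(2\), and the value \(-1\) would make \(S-S'\) a combination of exceptional curves.

A \emph{triple} is a set of three pairwise orthogonal virtual lines with the same label. Put \(\omega(\gamma)=3\) if \(\gamma\) is the label of a triple. Otherwise put \(\omega(\gamma)=1\) if it is the label of a line, and \(\omega(\gamma)=0\) if it is not. The class
\[
Q_\gamma=2H-L-\sum_iM_{i,\gamma_i}
\]
has degree \(3\) and square \(-6\), and it has product \(-2\) with each virtual line of label \(\gamma\). By the Hodge index theorem, it is the sum of any triple with this label. If \(S,S'\) are two lines with label \(\gamma\), then \(\{S,S',Q_\gamma-S-S'\}\) is a triple.

Hence the number of lines with label \(\gamma\) equals \(\omega(\gamma)\), unless two members of a triple have the same underlying line. Their difference is then an exceptional divisor of square \(-4\). As \(\mu\le2\), this happens only if \(X\) has two nodes and the line joins them. The virtual lines over such a line are obtained by adding any subset of the two exceptional curves, and no three of them are pairwise orthogonal. So the number of lines is \(\omega(\gamma)\) for all labels except at most one, where it is \(\omega(\gamma)-1\).

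By Corollary~\ref{cor:17}, each \(M_{i,a}\) meets at most \(14\) lines skew to \(\ell\). Therefore (R3) holds, and \(40\le\Omega\le43\).

\smallskip\noindent\emph{Step 3: the rules \textup{(R1)} and \textup{(R2)}.}
Let \(\{S_a\}\) be a triple with label \(\gamma\). If the label of a virtual line \(S'\) differs from \(\gamma\) in \(k\ge2\) coordinates, then \(S'\cdot Q_\gamma=k-2\). So \(S'\) has product \(1\) with exactly \(k-2\) of the \(S_a\), and product \(0\) with the others.

Let \(k=3\), let \(\gamma'\) be the label of \(S'\), and let \(M\) be the line \(M_{i,\gamma_i}\) with \(\gamma_i=\gamma'_i\). If \(S_a\cdot S'=1\), then \(H-M-S_a-S'\) is a virtual line with label \(-\gamma-\gamma'\). When \(S'\) runs through a triple, so does this class. Since \(\gamma'\mapsto-\gamma-\gamma'\) is an involution, (R1) follows.

For (R2), let \(\{S'_a\}\) and \(\{S''_a\}\) be triples with labels \(\gamma+u'\) and \(\gamma+u''\), adjacent to \(\gamma\) in different positions. We can number them so that
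\[
S_a\cdot S'_b=S_a\cdot S''_b=1-\delta_{ab},\qquad S'_a\cdot S''_b=0 .
\]
The vectors \(u',u''\) agree on a set \(J\) of two indices and are negatives of each other on the other two. Put
\[
D=\sum_{i\in J}M_{i,\gamma_i+u'_i}-\sum_{i\notin J}M_{i,\gamma_i},\qquad T_a=S'_a+S''_a-S_a+D .
\]
We have \(D^2=-8\), \(D\cdot S_a=-2\), \(D\cdot S'_a=D\cdot S''_a=2\) and \(D\cdot H=D\cdot L=0\). Hence the \(T_a\) are virtual lines with \(T_a\cdot T_b=-2\delta_{ab}\). Intersecting with the \(M_{i,b}\) shows that their label is \(\gamma+u'+u''\). This proves (R2), and we have contradicted Lemma~\ref{lem:words}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assumption \eqref{eq:assume} remains in force in \S\ref{subsec:triangle} and \S\ref{subsec:trianglefree}.

\subsection{Triangle case}\label{subsec:triangle}
Consider a plane \(\Pi\) containing a triangle. Its section consists of four distinct lines, since otherwise a simple line of the triangle would have degree \(3\) and violate Lemma~\ref{lem:multiple}. The singular points of \(X\) in \(\Pi\) lie on the fourth line, each of them on exactly one line of the triangle. So \eqref{eq:plane} applies.

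\begin{lemma}\label{lem:singularplane}
A plane containing a triangle contains no singular point of \(X\).
\end{lemma}

\begin{proof}
Let \(s\) be the number of singular points in the plane. Formula \eqref{eq:plane}, Lemmas~\ref{lem:quoted}(1) and~\ref{lem:deg2} and Corollary~\ref{cor:17} give
\[
|{\Fn X}|\le\begin{cases}
2+3\cdot13+18-8=51&\text{if }s=3,\\
10+2\cdot13+17+12-8=57&\text{if }s=2,\\
2\cdot13+2\cdot17+6-8=58&\text{if }s=1.
\end{cases}
\]
So only \(s=1\) has to be excluded, and then equality holds throughout. That is, \(|{\Fn X}|=58\), the singular point \(P\) has \(m(P)=6\), the two lines of the plane through \(P\) have valency \(13\), and the other two have valency \(17\). In particular \(\mu\le2\).

Let \(\ell\) be any line of valency \(13\) through \(P\). It has degree \(2\) and \(p\le4\). Its fibers contain \(13+5=18\) lines, so \(q\ge6\). Write \(H=F+L+\Xi\), where \(\Xi\) contains every exceptional curve over \(P\). Then \(F\cdot\Xi=1\), so all exceptional curves but one are fiber components. As \(\mu\le2\), some fiber has exactly two components, and \(\ell\) is elliptic. Now \eqref{eq:euler} gives \(18+q+(\mu-1)\le24\). Hence \(\mu=1\) and \((p,q)=(4,6)\).

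Thus \(P\) is a node and is the only singular point. Let \(E\) be its exceptional curve, and \(\ell_1,\dots,\ell_6\) the lines through it. Call a plane \emph{split} if it cuts \(X\) in lines. A plane section through \(P\) has multiplicity \(2\) there. So a split plane through \(P\) contains two lines \(\ell_i,\ell_j\) and two lines of degree \(3\). It therefore contains a triangle, and the equalities above hold for it.

Join \(i\) and \(j\) by an edge if \(\ell_i,\ell_j\) span a split plane. If \(i\) is not isolated, then \(v(\ell_i)=13\), so \(i\) lies on exactly four edges. Moreover, five \(1\)-fibers of \(\ell_i\) contain a line not through \(P\), and these five lines meet no other \(\ell_j\). If no vertex is isolated, there are \(12\) edges and at least \(6+24+30=60\) lines, which is too many. So we may assume that the graph is the complete graph on \(1,\dots,5\), together with an isolated vertex.

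By Proposition~\ref{prop:17}, the lines of valency \(17\) are exactly the \(20\) lines of degree \(3\) in the split planes through \(P\). Each of them meets two of \(\ell_1,\dots,\ell_5\), and lies in three split planes not through \(P\).

In a split plane not through \(P\), the valencies add up to \(66\) by \eqref{eq:plane}, and each \(\ell_i\) meets exactly one of the four lines. Hence exactly two of the four have valency \(17\). The other two have valency \(16\), and one of them, \(n\), meets the remaining line among \(\ell_1,\dots,\ell_5\), say \(\ell_5\).

By Corollary~\ref{cor:17}, the line \(n\) lies in at least three split planes. None of them passes through \(P\), because \(v(n)=16\). In each of them the two lines of valency \(17\) meet \(\ell_1,\dots,\ell_4\) between them, so the fourth line meets none of \(\ell_1,\dots,\ell_4\). This gives three pairwise skew lines \(n_1,n_2,n_3\) meeting \(n\). The classes
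\[
D=2E+L_1+L_2+L_3+L_4,\qquad D'=N+N_1+N_2+N_3
\]
have degree \(4\), are orthogonal to each other and to \(E\), and satisfy \(D^2=0\) and \(D'^2=-2\). So \(D-D'\) has square \(-2\) and is orthogonal to both \(H\) and \(E\). This is impossible, since \(E\) is the only exceptional curve.
\end{proof}

\begin{proposition}\label{prop:triangle}
Under \eqref{eq:assume}, the surface \(X\) contains no triangle.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:17} and Lemma~\ref{lem:singularplane}, all lines have valency at most \(16\). If there were a triangle, its plane would contain no singular point, and \eqref{eq:plane} would give \(|{\Fn X}|\le4\cdot16-8=56\).
\end{proof}

\subsection{Triangle-free case}\label{subsec:trianglefree}

\begin{proposition}\label{prop:trianglefree}
Under \eqref{eq:assume}, the surface \(X\) contains a triangle.
\end{proposition}

\begin{proof}
Suppose not, and put \(N=|{\Fn X}|\). By Lemma~\ref{lem:quoted}(3), all valencies are at most \(12\). Reverse the sign of the form on \(H^\perp\subset\NS(Z)\otimes\mathbb R\), and embed this space in a Euclidean space of dimension \(21\). The vectors \(u_\ell=L-H/4\) satisfy \(\langle u_\ell,u_{\ell'}\rangle=\frac14-L\cdot L'\). So the symmetric operator \(\Phi(x)=\sum_\ell\langle x,u_\ell\rangle u_\ell\) has trace \(T=9N/4\), and
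\begin{equation}\label{eq:trace}
\tr\Phi^2=\sum_{\ell,\ell'}\langle u_\ell,u_{\ell'}\rangle^2=5N+\frac{N^2}{16}+\frac12\sum_\ell v(\ell).
\end{equation}
On the other hand, let \(e_1,\dots,e_r\) be orthonormal and put \(\tau=\sum\langle\Phi e_i,e_i\rangle\). Completing them to an orthonormal basis, we find
\begin{equation}\label{eq:lower}
\tr\Phi^2\ge\sum_i|\Phi e_i|^2+\frac{(T-\tau)^2}{21-r}.
\end{equation}

If some singular point is not a node, take an orthonormal basis \(e_1,e_2\) of the span of two intersecting exceptional curves. At most six of the \(u_\ell\) have a nonzero projection to this plane, each of square \(2/3\). So \(\tau\le4\), and
\[
\tr\Phi^2\ge\frac{\tau^2}{2}+\frac{(T-\tau)^2}{19}\ge8+\frac{(T-4)^2}{19}.
\]

If all singular points are nodes, choose \(r=\min(\mu,3)\) of them, with exceptional curves \(E_i\), and take \(e_i=E_i/\sqrt2\). If \(m_i\) lines pass through the \(i\)-th node, then \(\langle\Phi e_i,e_i\rangle=m_i/2\) and \(|\Phi e_i|^2=m_i+m_i^2/8\). The right side of \eqref{eq:lower} decreases in each \(m_i\in[0,6]\). Hence
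\[
\tr\Phi^2\ge\frac{21r}{2}+\frac{(T-3r)^2}{21-r}.
\]

If there are only \(r\le2\) nodes, we can also improve the bound on the valencies. A line of degree \(3\) then has no \(3\)-fiber. Indeed, the three lines would have to meet pairwise at singular points, which requires three nodes or a plane section of multiplicity \(3\) at a node. So such a line has valency at most \(11\) by \eqref{eq:components}. There are at most \(6r\) other lines, and therefore \(\sum v(\ell)\le11N+6r\).

For \(N=58\) we obtain the following incompatible bounds on \(\tr\Phi^2\).
\begin{center}
\begin{tabular}{lcc}
\toprule
singular points & from \eqref{eq:trace} & from \eqref{eq:lower}\\
\midrule
one node & \(\le822.25\) & \(>823\)\\
two nodes & \(\le825.25\) & \(>836\)\\
at least three nodes & \(\le848.25\) & \(>851\)\\
not only nodes & \(\le848.25\) & \(>850\)\\
\bottomrule
\end{tabular}
\end{center}
As functions of \(N\ge58\), the upper bounds have derivative at most \(11+N/8\). The lower bounds have derivative at least \(\frac9{40}(T-9)\), which is larger. So the contradiction persists for all \(N\ge58\).
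\end{proof}

\subsection{Proof of Addendum \ref{add:ordinary}}\label{subsec:ordinary}
If \(X\) is not supersingular, then \(Z\) has finite height \cite{MP}. It therefore lifts to characteristic \(0\) with the same N\'eron--Severi lattice \cite[Corollary 4.2]{LM}. This identification preserves effective classes and classes of smooth rational curves \cite[Lemma 2.7]{Jang}. On the lift, \(H\) is nef and no isotropic class has degree \(1\) or \(2\). By \cite{SD} we obtain a complex K3 quartic surface \(X_0\) with the same lattice and the same number of lines.

Suppose that \(|{\Fn X_0}|>52\). Then \(X_0\) is smooth by \cite[Theorem 1.1]{DR}. By \cite[Theorem 1.1]{DIS} it is one of ten surfaces of Picard rank \(20\). Their N\'eron--Severi lattices have determinant
\[
-48,\quad-55,\quad-60,\quad-64,\quad-76\quad\text{or}\quad-96;
\]
see also \cite[Table 1]{V4}. On the other hand, for a K3 surface of Picard rank \(20\) in odd characteristic, this determinant is a nonzero square modulo the characteristic \cite[Lemma 3.1]{Jang}. None of the six numbers is congruent to \(1\) modulo \(3\). \qed

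\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:singular}}\label{subsec:main}
Propositions~\ref{prop:triangle} and~\ref{prop:trianglefree} show that \eqref{eq:assume} is impossible. This proves Theorem~\ref{thm:singular}.

Now let \(X\) be any K3 quartic surface in characteristic \(3\) with at least \(58\) lines. It is smooth by Theorem~\ref{thm:singular} and supersingular by Addendum~\ref{add:ordinary}. By \cite[Theorem 1.2]{Deg}, a smooth supersingular quartic in characteristic \(3\) with more than \(52\) lines either is the Fermat quartic, or has Artin invariant \(2\) and exactly \(58\) lines, forming one of three configurations. This proves Theorem~\ref{thm:main}. \qed

\end{document}
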